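\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[margin=3.5cm]{geometry}
\usepackage{lmodern}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Bounded elementary generation over complete rings]{On bounded elementary generation over\\ Laurent series rings and Tate algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

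\begin{abstract}
Let $R$ be the ring $\Z((t))$ of integral Laurent series, or the Tate algebra $\Q_p\la X\ra$. We prove that every matrix in $\SL_n(R)$, $n\geq 3$, is a product of a bounded number of elementary matrices.
\end{abstract}

\maketitle

\section{Introduction}

Over a field, Gaussian elimination writes each matrix in $\SL_n$ as a product of elementary matrices, and the number of factors is bounded in terms of $n$. When such a bound exists over a ring $R$, one says that $\SL_n(R)$ is boundedly generated by the elementary matrices. The main examples come from number theory.

\begin{thm}[\cite{CK, CK2, N, T, KPV2}]\label{thm: known}
Let $\fo$ be a ring of $S$-integers in a global field. For $n\geq 3$, the elementary matrices boundedly generate $\SL_n(\fo)$.
\end{thm}

Here $S$ is a finite non-empty set of places, containing the archimedean ones. Rings of algebraic integers were treated by Carter and Keller, the ring $\F_q[X]$ by Nica, and general function fields by Trost. Kunyavski\u{\i}, Plotkin, and Vavilov \cite{KPV2} cover all Chevalley groups of rank at least $2$, with bounds that are independent of $\fo$.

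It is a long-standing problem to decide what happens when a variable is adjoined to an arithmetic ring. The answer is unknown for $\Z[t]$, $\Z[t,t^{-1}]$, $\Q[X]$, and $\F_q[t,X]$; see \cite{Sh} for the link with property (T), and \cite{KPV1} for a survey. On the negative side, van der Kallen \cite{K} has shown that there is no bound over $K[X]$ when the field $K$ has infinite transcendence degree over its prime field. This applies to $\C[X]$, and to $\Q_p[X]$. Over the complex numbers, a bound is regained by passing from polynomials to analytic functions. That is a special case of the theorem of Ivarsson and Kutzschebauch \cite{IK}, which solves Gromov's Vaserstein problem by means of the Oka principle.

In this paper we settle the problem for the non-archimedean completions $\Z((t))$, $\Q_p\la X\ra$, and $\F_q((t))\la X\ra$. Recall that the Tate algebra $K\la X\ra$ consists of the power series that converge on the closed unit disc. These three rings have a common shape, and they are covered by a single statement.

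\begin{thm}\label{thm: main}
Let $A$ be a commutative noetherian ring which is $t$-adically complete for a non-zero-divisor $t$, and assume that $\fo=A/tA$ is a ring of $S$-integers in a global field. Let $n\geq 3$. Then the elementary matrices boundedly generate $\SL_n(A[1/t])$ if and only if $\fo$ is a principal domain. In that case, there is a bound which depends on $n$ alone.
\end{thm}

\begin{cor}\label{cor}
For $n\geq 3$, the elementary matrices boundedly generate $\SL_n(\Z((t)))$. They also boundedly generate $\SL_n(K\la X\ra)$, when $K$ is a non-archimedean local field or $K=\C_p$.
\end{cor}

As far as we know, none of these cases had been decided. The ring $A[1/t]$ is not semi-local, and its residue fields are infinite, so there is no evident substitute for the primes in arithmetic progressions which underlie Theorem~\ref{thm: known}. We do not settle the problem for the polynomial rings themselves; \ref{rem: poly} explains what our result says about them.

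The proof has two halves. The first half reduces Theorem~\ref{thm: main} to a statement about tame symbols. It works in $\SK_1$ of a product of rings, a viewpoint which goes back to \cite{K} and to Carter, Keller, and Paige \cite{WM}. It also borrows two devices from \cite{CK} and \cite{N}: a Cayley--Hamilton computation of powers, and the use of two coprime exponents. The second half shows that twenty Steinberg symbols suffice to realize any family of tame symbols. Its arithmetic input is a theorem of Lenstra \cite{L} on $K_2$ of global fields. We cut a regular model into pieces, as is done for the Brauer group in \cite{HHK} and \cite{BMT}. The main difficulty is that comparing adjacent pieces takes an uncontrolled number of relations in $K_2$. Lemma~\ref{lem: glue} shows that two auxiliary functions can absorb all of them.

\section{Proof of Theorem~\ref{thm: main}}

\subsection{Tame symbols}
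The associated graded ring of $A$ is a polynomial ring over $\fo$, so $A$ is a domain. As $t$ lies in the Jacobson radical, $A$ is regular of dimension $2$, and $R:=A[1/t]$ is a Dedekind domain. Let $F$ be the field of fractions. We give $R$ the topology in which the subgroups $t^NA$ form a basis at $0$. Then $R$ is complete, and $1+tA$ is an open group of units.

Consider the localization sequence \cite{Q}
\begin{align*}
K_1(A)\to K_1(R)\to K_0(\fo)\to K_0(A).
\end{align*}
The last map vanishes, since each finitely generated projective $\fo$-module has the form $P/tP$ with $P$ projective over $A$. We have $\SK_1(A)=\SK_1(\fo)=1$ by \cite{BMS}, and $R^*=A^*\times t^\Z$. Hence $\SK_1(R)\cong\Pic(\fo)$. If $\fo$ is not principal, then the elementary matrices do not even generate $\SL_n(R)$.

Assume from now on that $\fo$ is principal. Then $\SK_1(R)$ is trivial. So is $\Pic(A)=\Pic(\fo)$, and therefore $R$ is a principal domain.

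By a prime $Q$ we mean a maximal ideal of $R$. The ring $A/(Q\cap A)$ is a one-dimensional complete local domain with finite residue field, so $k(Q)=R/Q$ is a local field. We write $\ord_Q$ for the order of vanishing at $Q$, and $\nu_Q$ for the valuation of $k(Q)$, normalized by $\nu_Q(t)=1$. If $f\in F$ has no pole at $Q$, then $\nu_Q(f)$ stands for $\nu_Q(f(Q))$. The tame symbol is the homomorphism
\begin{align*}
\partial: K_2(F)\to T:=\bigoplus_Q k(Q)^*, \qquad \partial\{f,g\}_Q=(-1)^{ml}\,(f^l/g^m)(Q),
\end{align*}
where $m=\ord_Q f$ and $l=\ord_Q g$. Both $K_2(F)$ and $T$ are written additively. The cokernel of $\partial$ is $\SK_1(R)$, again by localization, so $\partial$ is onto. We will prove a bounded version of this fact.

\begin{thm}\label{thm: tame}
Every element of $T$ is the tame symbol of a sum of $20$ Steinberg symbols.
\end{thm}

The next three steps show that Theorem~\ref{thm: tame} implies Theorem~\ref{thm: main}.

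\subsection{Reduction to Mennicke symbols}\label{sec: men}
Let $\bR=\prod R_i$ be a countable product of rings of the above kind, with repetitions allowed. The stable rank of $\bR$ is at most $2$. By the stability theorems of Bass and Vaserstein \cite{V}, the map $\SL_2(\bR)\to\SK_1(\bR)$ is onto, and for $n\geq 3$ the kernel of $\SL_n(\bR)\to \SK_1(\bR)$ is generated by the elementary matrices. It thus suffices to prove that $\SK_1(\bR)$ is trivial. Indeed, matrices $g_i\in\SL_n(R_i)$ requiring more and more elementary factors would define a non-trivial class in $\SK_1(\bR)$.

For comaximal $a,b\in\bR$, the Mennicke symbol $[a,b]\in\SK_1(\bR)$ is the class of any matrix in $\SL_2(\bR)$ with first row $(a,b)$. It is symmetric and bimultiplicative, it only depends on $a$ modulo $b$, and it is trivial when $a$ is a unit \cite[\S 13]{M}.

In \ref{sec: men}--\ref{sec: st}, we write as if there were a single ring $R$, and every construction is to be carried out in each coordinate of $\bR$. Exponents, numbers of prime factors, and the meaning of `large' may depend on the coordinate. The number of times that we apply the rules for Mennicke symbols never does.

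Put $\eta=t^L$, and let $L\to\infty$. We need three facts about elements of $R$ which depend on $L$ and converge. Each of them holds for large $L$.

\begin{itemize}
\item[(a)] If $a_L\to a$ and $b_L\to b$, where $ua+vb=1$, then $ua_L+vb_L$ is a unit whose inverse tends to $1$. So $a_L$ and $b_L$ are comaximal, with convergent B\'ezout coefficients. In particular, modular inverses and solutions of Chinese remainder problems can be chosen to converge, provided that the required comaximality holds in the limit.
\item[(b)] In the same situation, $[a_L,b_L]=[a,b]$. For if $g\in \SL_2(R)$ has first row $(a,b)$, then $(a_L,b_L)=(e,s)g$ with $e$ a unit. Thus $(a_L,b_L)$ is the first row of $\left(\begin{smallmatrix} e & s\\ 0& e^{-1}\end{smallmatrix}\right)g$.
\item[(c)] If $c_L\to ab$, where $ua+vb=1$, then $c_L=a_Lb_L$ with $a_L\to a$ and $b_L\to b$. This is because $(a+vs)(b+us)=ab+s+uvs^2$, and the equation $s+uvs^2=c_L-ab$ has a solution tending to $0$, by completeness.
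\end{itemize}

Given $\alpha\in T$, choose a square-free $a\in R$ which vanishes on the support of $\alpha$, and choose $b\in R$ with $b(Q)=\alpha_Q$ for all $Q\mid a$. Set $\Phi(\alpha)=[a,b]$. If we enlarge $a$ to $aa'$, then we must take $b\equiv 1$ mod $a'$, and the symbol is unchanged. In this way we get a homomorphism
\begin{align*}
\Phi:\prod T_i\to\SK_1(\bR).
\end{align*}
We will show that $\Phi$ is onto, and that it kills the tame symbol of each Steinberg symbol.

\subsection{Moving exponents}
Since $\Phi$ only involves square-free elements, we have to deal with multiplicities. We begin with a consequence of the computation in \cite[Lemma 1]{CK}. Note that the exponent varies with the coordinate, so bimultiplicativity is not enough.

\begin{lem}\label{lem: power}
If $a$ and $b$ are comaximal and $M\geq 1$, then $[a^M,b]=[a,b^M]$.
\end{lem}

\begin{proof}
We first check that $[a^M,1-ad]=1$ for every $d$. Write $\lambda^M\equiv e+f\lambda$ modulo the polynomial $\lambda^2-(a+d)\lambda+1$. Taking norms gives $e^2+ef(a+d)+f^2=1$, that is,
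\begin{align*}
(e+fa)(e+fd)+f^2(1-ad)=1.
\end{align*}
So $[e+fa,f^2(1-ad)]=1$. Also $[e+fa,f^2]=[e,f]^2=[e^2,f]=1$, because $e^2\equiv 1$ mod $f$. Hence $[e+fa,1-ad]=1$. Modulo $1-ad$, the element $a$ is a root of our polynomial, so $e+fa\equiv a^M$. The claim follows.

Now let $\theta(a,b)=[a^M,b]$. Clearly $\theta(a+sb,b)=\theta(a,b)$. If $bb'\equiv 1$ mod $a^M$, then $b+sa\equiv b(1+sb'a)$ mod $a^M$, and the claim gives $\theta(a,b+sa)=\theta(a,b)$. Therefore $\theta(a,b)=\theta(a,b-a)=\theta(b,b-a)=\theta(b,-a)=\theta(b,a)$.
\end{proof}

The topology of $R$ allows us to go further, and to use a different exponent at each prime.

\begin{lem}\label{lem: local}
Let $f\neq 0$ and $b$ be comaximal. Then $[f,b]=\Phi(\alpha)$, where $\alpha_Q=b(Q)^{\ord_Q f}$ for $Q\mid f$, and $\alpha_Q=1$ otherwise.
\end{lem}

\begin{proof}
Let $a=\prod p_j$ be the product of the distinct prime factors of $f$. For a tuple $m=(m_j)$ of non-negative integers, and for any $b$ comaximal with $a$, put
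\begin{align*}
p^m=\prod p_j^{m_j},\qquad \delta(m,b)=[p^m,b]\,[a,b_m]^{-1},
\end{align*}
where $b_m\equiv b^{m_j}$ mod $p_j$ for all $j$. Then $\delta$ is additive in $m$ and multiplicative in $b$. We have to show that it is trivial.

Suppose that each $m_j$ is the degree of a homogeneous factor $\Psi_j(V,W)$ of $V^M-W^M$ in $\Z[V,W]$, monic in $V$. We claim that $\delta(m,b^M)=1$.

As $\Psi_j(a,\eta b)\to a^{m_j}$, fact (c) provides a factorization
\begin{align*}
\Psi_j(a,\eta b)=q_jr_j,\qquad q_j\to p_j^{m_j},\quad r_j\to (a/p_j)^{m_j}.
\end{align*}
The $q_j$ are pairwise comaximal, so their product $f_b$ divides $a^M-\eta^Mb^M$. In particular, $f_b$ is comaximal with $a$. We have $f_b\to p^m$, and $\eta$ is a unit. By Lemma~\ref{lem: power} and (b),
\begin{align*}
[a,f_b^M]=[a^M,f_b]=[\eta^Mb^M,f_b]=[b^M,p^m].
\end{align*}
The same construction, with $1$ in place of $b$, yields an element $f_1$ such that $[a,f_1^M]=1$. Modulo $p_j$ we have
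\begin{align*}
f_b\equiv \Psi_j(0,1)\,\eta^{m_j}\, b^{m_j}\cdot r_j^{-1}\prod_{i\neq j}q_i .
\end{align*}
Here $\Psi_j(0,1)=\pm1$, and the factor after the dot converges to an invertible residue class which does not depend on $b$. By (a), we can write $f_b\equiv f_1c$ mod $a$, where $c$ converges to an element congruent to $b_m$ mod $a$. Thus $[a,f_b^M]=[a,c^M]=[a,b_m^M]$, and the claim is proved.

Pick $k$ so that $2^k>m_j$ for all $j$. For $M=2^k$, the cyclotomic factors of $V^M-W^M$ have degrees $1,1,2,4,\dots,2^{k-1}$, and the claim applies to $m$. For $M=3^k$, the degrees are $1,2,6,\dots,2\cdot 3^{k-1}$. By expanding $\lfloor m_j/2\rfloor$ in base $3$, we see that $m$ is a sum of two tuples to which the claim applies. Hence
\begin{align*}
\delta(m,b^{2^k})=\delta(m,b^{3^k})=1
\end{align*}
for every $b$. Take positive integers $i,l$ with $2^ki-3^kl=1$. Then $\delta(m,b)=\delta(m,(b^i)^{2^k})\,\delta(m,(b^l)^{3^k})^{-1}=1$.
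\end{proof}

Each element of $\SK_1(\bR)$ is a symbol $[f,b]$. After adding $b$ to $f$ in the coordinates where $f$ vanishes, Lemma~\ref{lem: local} applies. So $\Phi$ is onto.

\subsection{Steinberg symbols}\label{sec: st}
Lemma~\ref{lem: local} has two more consequences. Firstly, $\Phi(\alpha)=1$ whenever all components of $\alpha$ are powers of $t$; take $b=t$, and treat positive and negative exponents separately. Secondly, if $f,g\in R$ are non-zero and comaximal, then $\Phi(\partial\{f,g\})=[g,f]\,[f,g]^{-1}=1$. A perturbation removes the comaximality assumption.

\begin{lem}\label{lem: st}
We have $\Phi(\partial\{f,g\})=1$ for all $f,g\in F^*$.
\end{lem}

\begin{proof}
By bimultiplicativity, we may assume that $f,g\in R$. Write $f=u\prod p_j^{m_j}$ and $g=v\prod p_j^{l_j}$, where $u,v$ are units, and the $p_j$ form a non-empty list of pairwise non-associate prime elements. Put $a=\prod p_j$. By (c), we have $a-\eta=\prod q_j$ with $q_j\to p_j$. The element $f'=u\prod q_j^{m_j}$ is comaximal with $g$, so $\Phi(\partial\{f',g\})=1$.

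Let us compute $\partial\{f',g\}$. Modulo $p_j$ we have $q_j\equiv-\eta\prod_{i\neq j}q_i^{-1}$, and modulo $q_j$ we have $p_j\equiv\eta\prod_{i\neq j}p_i^{-1}$. Therefore
\begin{align*}
(f')^{l_j}\equiv \eta^{m_jl_j}\beta \ \text{ mod } p_j,\qquad g^{-m_j}\equiv\eta^{-m_jl_j}\gamma \ \text{ mod } q_j,
\end{align*}
where $\beta,\gamma\in R$ satisfy, for all $j$,
\begin{align*}
\beta\equiv(-1)^{m_jl_j}u^{l_j}\prod_{i\neq j}q_i^{(m_i-m_j)l_j} \ \text{ mod } p_j,\qquad
\gamma\equiv v^{-m_j}\prod_{i\neq j}p_i^{(l_j-l_i)m_j} \ \text{ mod } q_j.
\end{align*}
By (a), we may assume that $\beta\to\beta_0$ and $\gamma\to\gamma_0$. The powers of $\eta$ do not affect $\Phi$. So Lemma~\ref{lem: local} and (b) give
\begin{align*}
1=\Phi(\partial\{f',g\})=[a,\beta]\,[a-\eta,\gamma]=[a,\beta_0\gamma_0].
\end{align*}
Finally, $\beta_0\gamma_0\equiv(-1)^{m_jl_j}u^{l_j}v^{-m_j}\prod_{i\neq j}p_i^{m_il_j-l_im_j}$ mod $p_j$, and this is the tame symbol of $\{f,g\}$ at $p_j$. Thus $[a,\beta_0\gamma_0]=\Phi(\partial\{f,g\})$.
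\end{proof}

Theorem~\ref{thm: tame} and Lemma~\ref{lem: st} imply that the surjection $\Phi$ is trivial. What is left, then, is to prove Theorem~\ref{thm: tame}. We return to a single ring $R$.

\subsection{Cuts}\label{sec: cuts}
Symbols with a common first entry add up to one symbol, so $\{s,F^*\}$ is a subgroup of $K_2(F)$ for each $s\in F^*$. Let $\bar s\in R$ be a square-free element which vanishes exactly at the zeros and poles of $s$, and put
\begin{align*}
B(s)=\partial\{s,F^*\}+\partial\{\bar s,F^*\},\qquad B(s_1,\dots,s_k)=B(s_1)+\dots+B(s_k).
\end{align*}
Our goal is to show that each element of $T$ lies in some $B(s_1,\dots,s_{10})$.

The role of $\bar s$ is to absorb small errors. The image of $A$ in $\prod_{Q\mid\bar s}k(Q)$ is open, since a reduced complete semi-local noetherian ring has finite normalization. Hence there is an integer $N(s)\geq 1$ with the following property. If $\alpha\in T$ is supported on the zeros and poles of $s$, and $\nu_Q(\alpha_Q-1)\geq N(s)$ for all $Q$, then the components of $\alpha$ at the primes dividing $\bar s$ are the values of a unit $u\in 1+tA$. In that case $\alpha=\partial\{\bar s,u^{-1}\}\in B(s)$.

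A \emph{model} is a scheme $\cX$ obtained from $\operatorname{Spec}A$ by finitely many blow-ups at closed points. It is regular, it is projective over $A$, and $H^i(\cX,\cO_\cX)=0$ for $i>0$. The zero locus $Y$ of $t$ contains all the closed points. Its components, the \emph{vertical} curves, have strict normal crossings, and their dual graph is a tree. They are the strict transform $E_0$ of $\operatorname{Spec}\fo$, and some projective lines over finite fields. The remaining prime divisors of $\cX$, the \emph{horizontal} curves, correspond to the primes $Q$ of $R$. Each has a unique closed point $P$, the \emph{center} of $Q$. The function $\nu_Q$ is non-negative on the local ring $\cO_P$, and positive on its maximal ideal $\fm_P$. Any finite set of horizontal curves, together with $Y$, has strict normal crossings on a suitable model. For these facts on blow-ups, see \cite[Resolution of Surfaces]{St}.

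Fix a model $\cX$, and a strict normal crossings divisor $D$ which contains $Y$. We refer to the crossing points of $D$ as \emph{nodes}. The dual graph of $D$ is a tree, which we root at $E_0$, and the horizontal components are leaves. Color this tree with two colors, so that adjacent components differ. The semi-local ring of $\cX$ at the nodes is factorial, so the two color classes have equations $x$ and $y$ in it. At each node, $x$ and $y$ are regular parameters which define the two branches of $D$. Choose $\zeta$ in the same ring so that, at each node, it reduces to a generator of the multiplicative group of the residue field. A \emph{monomial} is an expression $x^iy^j\zeta^k$, where $i,j,k\in\Z$.

Let $P$ be a node, joining the components $E$ and $E'$, where $E$ is the one nearer to the root. Rename $x,y$ as $x_P,y_P$, in such a way that $x_P$ defines $E$. A \emph{cut} is a pair $c=(P,r)$, where $r>0$ is irrational. It determines a monomial valuation $v_c$ of $F$, with
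\begin{align*}
v_c(y_P)=r\,v_c(x_P)>0,\qquad v_c(t)=1.
\end{align*}
Concretely, each $f\in\cO_P$ has an $\fm_P$-adic expansion in $x$ and $y$, with coefficients in a set of residue representatives made up of $0$ and powers of $\zeta$. Then $v_c(f)$ is the least value of a term. This value is attained only once, as $r$ is irrational. Distinct cuts give inequivalent valuations. We record two properties, valid for all $f\in F^*$.

\begin{itemize}
\item[(i)] The value $v_c(f)$ is continuous in $r$. It tends to $\ord_E(f)/\ord_E(t)$ as $r\to0$. If $E'$ is vertical, then it tends to $\ord_{E'}(f)/\ord_{E'}(t)$ as $r\to\infty$.
\item[(ii)] There is a monomial $\varphi$ with $v_c(f/\varphi-1)>0$. Moreover, $f$ is a $v_c$-adic limit of integer combinations of monomials of value at least $v_c(f)$.
\end{itemize}

For $f\in\cO_P$, both can be read off the expansion. They pass to quotients, by using a geometric series in the case of (ii).

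The \emph{slope} of a prime $Q$ with center $P$ is $\nu_Q(y_P)/\nu_Q(x_P)$. It is a positive rational number, unless $Q$ is the horizontal curve $E'$, in which case it is infinite. We say that $Q$ lies \emph{beyond} the cut $c=(P,r)$ in two cases: if its center is $P$ and its slope exceeds $r$, or if its center is another point of $E'$ or of a descendant of $E'$. Let
\begin{align*}
\partial_c:K_2(F)\to T
\end{align*}
be the homomorphism which agrees with $\partial$ at the primes beyond $c$, and is trivial at the others. For a fixed $\tau$, the element $\partial_c\tau$ is locally constant as a function of the irrational number $r$.

The next lemma is a form of Cartan's multiplicative splitting.

\begin{lem}\label{lem: split}
Let $s,w\in F^*$. If $v_c(w-1)\geq N(s)$, then $\partial_c\{s,w\}\in B(s)$.
\end{lem}

\begin{proof}
Put $N=N(s)$. Blow up the center of $v_c$ repeatedly. The local rings at the successive centers exhaust the valuation ring \cite[Lemma 12]{Ab}. So we reach a model $\cX'$ on which $(w-1)/t^N$ is regular at the center $P'$ of $v_c$. The new curves form a chain from $E$ to $E'$, ordered by the ratio $\ord(y_P)/\ord(x_P)$, and $P'$ is the meeting point of the two consecutive curves whose ratios enclose $r$. Blowing up further, we may assume that both are vertical. The zero locus $Y'$ of $t$ is then a union of two connected curves, $Y^-\supseteq E_0$ and $Y^+$, which meet only at $P'$. By comparing slopes with ratios, we see that the primes beyond $c$ are centered on $Y^+$, and the others on $Y^-$.

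No component of $\operatorname{div}(w)$ passes through $P'$, so none meets both $Y^+$ and $Y^-$. Let $\Delta$ be the part of $\operatorname{div}(w)$ which meets $Y^+$, and let $\cL=\cO_{\cX'}(-\Delta)$. This line bundle is generated by $w$ along $Y^+$, and by $1$ along $Y^-$. The two generators agree modulo $t^N$ in a neighborhood of $P'$. Hence they glue to a nowhere vanishing section of $\cL/t^N\cL$.

In particular $\cL/t\cL\cong\cO_{\cX'}/t\cO_{\cX'}$, and the latter sheaf has vanishing $H^1$. So multiplication by $t$ is onto on the finite $A$-module $H^1(\cX',\cL)$, and this module vanishes by Nakayama's lemma. Our section therefore lifts to a global section $u\in F^*$ of $\cL$. By construction, $u\equiv1$ mod $t^N$ at each point of $Y^-$, and $w/u\equiv 1$ mod $t^N$ at each point of $Y^+$.

The difference $\partial_c\{s,w\}-\partial\{s,u\}$ agrees with $\partial\{s,w/u\}$ beyond $c$, and with $-\partial\{s,u\}$ elsewhere. It is thus supported on the zeros and poles of $s$, and its components $\alpha_Q$ satisfy $\nu_Q(\alpha_Q-1)\geq N$. So it belongs to $B(s)$.
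\end{proof}

\subsection{Gluing across cuts}
The accuracy demanded by Lemma~\ref{lem: split} depends on $s$. We need one that does not, and we will see that
\begin{align*}
N_0:=\max\{N(x),N(y),N(\zeta)\}
\end{align*}
serves for all $s$ and all cuts. The tool is a rewriting procedure, familiar from the study of $K_2$ of higher local fields \cite{FK}. It rests on the Steinberg relation, in the form
\begin{align*}\tag{$*$}
\{g,1-g\varphi\}=-\{\varphi,1-g\varphi\}.
\end{align*}

Fix a cut $c$, elements $g,f\in F^*$, and an integer $N$. We claim that there is a finite factorization
\begin{align*}\tag{$\dagger$}
f=\varphi_0\cdot\prod_{i\geq 1}(1-g\varphi_i)^{n_i}\cdot w,\qquad v_c(w-1)>N,
\end{align*}
where the $\varphi_i$ are monomials, and the $n_i$ are integers. By (ii), we can write $f=\varphi_0(1+\varepsilon)$ with $v_c(\varepsilon)>0$. If $\varepsilon\neq0$, we apply (ii) to $\varepsilon/g$. We get $\varepsilon\equiv-\sum n_ig\varphi_i$, up to an error of value at least $2v_c(\varepsilon)$, where $v_c(g\varphi_i)\geq v_c(\varepsilon)$. Dividing $1+\varepsilon$ by $\prod(1-g\varphi_i)^{n_i}$ at least doubles the value of $\varepsilon$, and finitely many rounds lead to $(\dagger)$.

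For a triple $\kappa\in(F^*)^3$, put $\la\kappa\ra=\{x,\kappa_1\}+\{y,\kappa_2\}+\{\zeta,\kappa_3\}$. From $(\dagger)$ and $(*)$ we obtain
\begin{align*}\tag{$\ddagger$}
\{g,f\}=\la\kappa\ra+\{g,w\}.
\end{align*}
The components of $\kappa$ are products of powers of $g$ and of the $1-g\varphi_i$, with exponents determined by the $\varphi_i$ and the $n_i$. If $v_c(f-1)>N_0$, then we can take $\varphi_0=1$ and $v_c(g\varphi_i)>N_0$. In that case $v_c(\kappa_j-1)>N_0$ for $j=1,2,3$.

\begin{lem}\label{lem: uniform}
Let $s,w\in F^*$. If $v_c(w-1)>N_0$, then $\partial_c\{s,w\}\in B(s,x,y,\zeta)$.
\end{lem}

\begin{proof}
Rewrite $\{s,w\}$ as in $(\ddagger)$, with $N=N(s)$. Lemma~\ref{lem: split} applies to each of the four resulting symbols.
\end{proof}

Let $J_c$ be the subgroup of $K_2(F)$ generated by the symbols $\{g,w\}$ with $v_c(w-1)>N_0$. An element of $J_c$ may involve arbitrarily many first entries $g$, so Lemma~\ref{lem: uniform} gives no bound for it. The following lemma says that it is enough to have another, short, expression for the same element.

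\begin{lem}\label{lem: glue}
Let $s_1,\dots,s_k\in F^*$. Suppose that, for each of finitely many cuts $c$, we are given
\begin{align*}
\tau_c\in J_c\cap\big(\{s_1,F^*\}+\dots+\{s_k,F^*\}\big).
\end{align*}
Then there are $G_1,G_2\in F^*$ such that every $\partial_c\tau_c$ lies in $B(s_1,\dots,s_k,x,y,\zeta,G_1,G_2)$.
\end{lem}

\begin{proof}
Fix one of the cuts $c$. For each pair $(g,f)\in F^*\times F^*$, choose a factorization $(\dagger)$ with $N=N_0$, and let $\kappa_c(g,f)$ be the triple in $(\ddagger)$. When $v_c(f-1)>N_0$, we choose the trivial factorization $f=w$, so that $\kappa_c(g,f)=(1,1,1)$. Extend $\kappa_c$ to a homomorphism from the free abelian group on all pairs to $(F^*)^3$.

Write $\tau_c=\sum\{s_i,f_i\}$, and consider the formal sum $\xi=\sum(s_i,f_i)$. By $(\ddagger)$ and Lemma~\ref{lem: uniform},
\begin{align*}
\partial_c\tau_c-\partial_c\la\kappa_c(\xi)\ra\in B(s_1,\dots,s_k,x,y,\zeta).
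\end{align*}
Matsumoto's theorem \cite[\S 11]{M} presents $K_2(F)$ as the free abelian group on pairs, modulo the relators
\begin{align*}
(g_1,ff')-(g_1,f)-(g_1,f'),\qquad (g_1g_2,f)-(g_1,f)-(g_2,f),\qquad (g_1,1-g_1).
\end{align*}
As $\tau_c\in J_c$, the sum $\xi$ is an integer combination of relators, and of pairs killed by $\kappa_c$. Letting $c$ vary, we are left with a finite list of couples $(c,\rho)$, where $\rho$ is a relator. We must find $G_1$ and $G_2$ such that $\partial_c\la\kappa_c(\rho)\ra\in B(x,y,\zeta,G_1,G_2)$ for each couple on the list.

The idea is to give each relator a cut of its own. For each $(c,\rho)$, choose a cut $c'$ at the same node, so close to $c$ that two conditions hold. Firstly, $\partial_{c'}\la\kappa_c(\rho)\ra=\partial_c\la\kappa_c(\rho)\ra$. Secondly, the remainders $w$ of the pairs appearing in $\rho$ satisfy $v_{c'}(w-1)>N_0$; this is possible by (i). We arrange that all the cuts $c'$ are distinct. By weak approximation, there are $G_1,G_2\in F^*$ which, for each $(c,\rho)$, are as $v_{c'}$-close as we wish to the parameters $g_1,g_2$ of $\rho$. (If $g_2$ is absent, set $g_2=1$.)

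Substituting $G_1,G_2$ for $g_1,g_2$ turns $\rho$ into a relator $\rho'$ of the same shape. Each pair $(g,f)$ in $\rho$ becomes a nearby pair $(g',f')$, with $g'\in\{G_1,G_2,G_1G_2\}$. Keep the monomials and the exponents that were chosen for $(g,f)$, and define $w'$ by
\begin{align*}
f'=\varphi_0\cdot\prod_{i\geq1}(1-g'\varphi_i)^{n_i}\cdot w'.
\end{align*}
Add up the corresponding identities $(\ddagger)$, with the signs of $\rho'$. Since $\rho'$ vanishes in $K_2(F)$, the outcome has the form $0=\la\kappa'\ra+\sum\pm\{g',w'\}$. Consequently,
\begin{align*}
\la\kappa_c(\rho)\ra=\la\kappa_c(\rho)/\kappa'\ra-\sum\pm\{g',w'\}.
\end{align*}
Now $w'$ and $\kappa'$ are fixed rational expressions in $G_1,G_2$, whose values at $g_1,g_2$ are $w$ and $\kappa_c(\rho)$. If the approximation is good enough, then the second entry $e$ of each symbol on the right-hand side satisfies $v_{c'}(e-1)>N_0$. After expanding $\{G_1G_2,w'\}$, all the first entries are among $x,y,\zeta,G_1,G_2$. We conclude by applying Lemma~\ref{lem: uniform} at the cut $c'$.
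\end{proof}

\subsection{Twenty symbols}
The function field of each vertical curve is a global field. This allows us to bring in the following result.

\begin{thm}[Lenstra \cite{L}]\label{thm: L}
If $k$ is a global field, then every element of $K_2(k)$ is a single symbol.
\end{thm}

Let $\alpha\in T$, and write $\alpha=\partial\sigma$, where $\sigma$ is a sum of symbols of uncontrolled length. Choose a model $\cX$ on which $Y$, and the divisors of all the entries of these symbols, are supported in a strict normal crossings divisor $D_0$. We will approximate $\sigma$ along each vertical curve, and then at each node, using only eight first entries in all.

\smallskip
\emph{Choosing the entries.} By weak approximation, there is $\pi\in F^*$ of order $1$ along every vertical curve $E$. The tame symbol along $E$, and the specialization defined by $\pi$, give a map
\begin{align*}
K_2(F)\to k(E)^*\oplus K_2(k(E)).
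\end{align*}
Its kernel is generated by the symbols $\{g,1+\varepsilon\}$ with $\ord_E\varepsilon>0$ \cite[Proposition 7.1.7]{GS}. By Theorem~\ref{thm: L}, the specialization of $\sigma$ is a single symbol. Choose $h\in F^*$ which lifts its first entry, for all $E$ at once. For each $E$, we then have
\begin{align*}\tag{$\S$}
\sigma\in\{\pi,F^*\}+\{h,F^*\}+\sum\{g,1+\varepsilon\},
\end{align*}
where the sum is finite, $\ord_Eg=0$, and $0<\ord_E\varepsilon<\infty$.

A global field is generated, as a field, by two elements. Choose $z_1,z_2\in F^*$ which are units along each vertical $E$, and whose residues generate $k(E)$. Let $U=\operatorname{Spec}C$ be an affine open subset of $\cX$ which meets every vertical curve. We require $U$ to avoid the crossing points of $D_0$, as well as the horizontal zeros and poles of $\pi,z_1,z_2$, and of all the elements $g,\varepsilon$ in $(\S)$.

The curves $U\cap E$ are pairwise disjoint. The coordinate ring of $U\cap E$ is a finitely generated domain, and it has the same fraction field as its subring generated by $z_1$ and $z_2$. The two rings become equal after inverting a suitable non-zero element $d_E$ of the subring. Choose $z_3\in C$ which restricts to $d_E$ on each $U\cap E$, and replace $C$ by $C[1/z_3]$. Now the coordinate ring of each $U\cap E$ is additively spanned by Laurent monomials in $z_1,z_2,z_3$.

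The set $Y\setminus U$ is finite, and it contains the crossing points of $D_0$. Through each of its other points, draw a horizontal curve transversal to $Y$, and add it to $D_0$. We get a divisor $D$ whose set of nodes is $Y\setminus U$. Let $x,y,\zeta$, and $N_0$ be attached to $D$ as above, and put
\begin{align*}
H=\sum_s\{s,F^*\},\qquad s\in\{\pi,h,z_1,z_2,z_3,x,y,\zeta\}.
\end{align*}

\smallskip
\emph{Along a vertical curve.} Let $C_E$ be the localization of $C$ at the elements which restrict to $1$ on $U\cap E$. Then $\pi$ lies in the Jacobson radical of $C_E$, and $C_E/\pi C_E$ is the coordinate ring of $U\cap E$. In $(\S)$, we have $g\in C_E^*$ and $\varepsilon\in\pi C_E$.

Let $g\in C_E^*$ and $w\in1+\pi^kC_E$, where $k\geq1$. By the spanning property, $w$ is congruent modulo $\pi^{k+1}$ to a product $\prod(1-g\varphi_i)^{n_i}$, in which each $\varphi_i$ is $\pi^k$ times a Laurent monomial in $z_1,z_2,z_3$. By $(*)$, we get $\{g,w\}\in H+\{g,w'\}$ with $w'\in 1+\pi^{k+1}C_E$. Iterating, we find $\sigma_E\in H$ such that
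\begin{align*}
\sigma-\sigma_E=\sum\{g,w\},\qquad g,w\in C_E^*,\quad \ord_E(w-1)>N_0\ord_E(t).
\end{align*}
In particular, $\partial\sigma_E$ agrees with $\alpha$ at every prime centered on $U\cap E$.

\smallskip
\emph{Placing the cuts.} Let $P$ be a node, joining $E$ and $E'$, with $E$ nearer to the root. Choose a cut $c_P=(P,r)$, where $r$ is so small that $\sigma-\sigma_E\in J_{c_P}$, and that $\partial\sigma_E$ agrees with $\alpha$ at all primes with center $P$ and slope less than $r$. This can be done by (i), and because $\partial(\sigma-\sigma_E)$ has finite support. If $E'$ is vertical, choose a second cut $c'_P=(P,r')$. Here $r'>r$ is so large that $\sigma-\sigma_{E'}\in J_{c'_P}$, and that $\partial\sigma_{E'}$ agrees with $\alpha$ at all primes with center $P$ and slope greater than $r'$.

\smallskip
\emph{At a node.} Each entry in our original expression for $\sigma$ is a monomial in $x,y,\zeta$ times an element of $1+\fm_P$. So, modulo $H$, the element $\sigma$ is a sum of symbols $\{g,w\}$ with $g\in\cO_P^*$ and $w\in1+\fm_P$. The group $\fm_P^k/\fm_P^{k+1}$ is spanned by monomials. Using $(*)$ as before, we find for any given $k$ an element $\sigma_P\in H$ such that
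\begin{align*}
\sigma-\sigma_P=\sum\{g,w\},\qquad g\in\cO_P^*,\quad w\in1+\fm_P^k.
\end{align*}
Then $\partial\sigma_P$ agrees with $\alpha$ at every prime with center $P$. We take $k$ so large that $\sigma-\sigma_P\in J_c$ for each of the one or two cuts $c$ placed at $P$.

\smallskip
\emph{Adding up.} Our cuts divide the primes of $R$ into pieces. The piece of a node $P$ consists of the primes with center $P$ which lie beyond $c_P$, but not beyond $c'_P$ if there is such a cut. The piece of a vertical curve $E$ consists of the primes centered on $U\cap E$, together with those centered at a node of $E$ whose slope is on the $E$ side of the cuts at that node. Each piece comes with an element of $H$, namely $\sigma_P$ or $\sigma_E$, whose tame symbol agrees with $\alpha$ on that piece.

The pieces are the vertices of a tree rooted at the piece of $E_0$, and the cuts are its edges. For each cut $c$, let $\tau_c$ be the element attached to the far endpoint, minus the element attached to the near endpoint. Both are congruent to $\sigma$ modulo $J_c$, so $\tau_c\in H\cap J_c$. A prime lies beyond exactly those cuts which are on the path from the root to its piece. Summing along this path, we see that
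\begin{align*}
\alpha=\partial\sigma_{E_0}+\sum_c\partial_c\tau_c .
\end{align*}
By Lemma~\ref{lem: glue}, there are $G_1,G_2\in F^*$ such that
\begin{align*}
\alpha\in B(\pi,h,z_1,z_2,z_3,x,y,\zeta,G_1,G_2).
\end{align*}
Each of the ten entries accounts for two symbols. Theorem~\ref{thm: tame} follows, and with it Theorem~\ref{thm: main}.

\subsection{The examples}
To deduce Corollary~\ref{cor}, first take $A=\Z[[t]]$. Next, let $K$ be a non-archimedean local field with residue field $\F_q$. Take $A$ to be the unit ball of $K\la X\ra$, and $t$ a uniformizer of $K$. Then $A/tA=\F_q[X]$, and the resulting bound does not depend on $K$.

Lastly, $\C_p\la X\ra$ is Euclidean by Weierstrass division, so each $g\in\SL_n(\C_p\la X\ra)$ is a product of elementary matrices. By approximating their entries, we get $g=g_1g_2$, where $g_1\in\SL_n(K\la X\ra)$ for a finite extension $K$ of $\Q_p$, and $g_2$ is close to the identity. The previous case bounds $g_1$. Gaussian elimination bounds $g_2$, as its leading principal minors are units.

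\section{Further remarks}

\subsection{}\label{rem: poly}
Let $\nu_n$ be the bound in Theorem~\ref{thm: main}. By density, we obtain approximate forms of bounded generation over the polynomial rings. For every $m$, each matrix in $\SL_n(\Z[t,t^{-1}])$ is a product of $\nu_n$ elementary matrices over $\Z[t,t^{-1}]$, and one matrix in $\SL_n(\Z[t])$ which is congruent to the identity modulo $t^m$. Similarly, after rescaling $X$, we see that each matrix in $\SL_n(\Q[X])$ can be uniformly approximated, on any given $p$-adic disc, by products of $\nu_n$ elementary matrices over $\Q[X]$. The error term cannot be removed for formal reasons. The same approximation holds over $\Q_p[X]$, where van der Kallen's theorem rules out a bound.

\subsection{}
For $n\geq3$, an elementary matrix is a commutator, so the groups in Corollary~\ref{cor} have finite commutator width. Tavgen's rank reduction, in the form \cite[Theorem 3.2]{KPV1}, extends a bounded unitriangular factorization from $\SL_3$ to any elementary Chevalley group whose simple roots are covered by subsystems of type $A_2$. Over the rings in Corollary~\ref{cor}, we thus get bounded generation of the elementary groups of type $F_4$, and of all simply laced types of rank at least $2$.

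\subsection{}
Bounded elementary generation also holds for $\SL_n$, $n\geq 3$, over $\Z_p[[X]][1/p]$, the Iwasawa algebra with $p$ inverted. This is a principal domain which contains $\Q_p\la X\ra$. By Weierstrass preparation, two non-zero comaximal elements are, up to units, coprime polynomials over $\Q_p$. So each Mennicke symbol over a countable power of this ring comes from the countable power of $\Q_p\la X\ra$, where it is trivial.

\end{document}
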